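# Classification and size of the intrinsic entropy change in quantum evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that every semibounded Hamiltonian outside an explicit trivial class carries effectively pure states into effectively mixed ones. For scattering by any potential in $L^1\cap L^2(\mathbb R^3)$, the entropy change is nevertheless bounded uniformly in the time and in the state. For a weak potential of one sign, the largest entropy that an effectively pure state can acquire is asymptotic to $\delta^2\ln\delta^{-2}$, where $\delta$ is the largest Born phase shift. For a strong screened Coulomb potential it grows logarithmically with the coupling.

## I. Introduction

Unitary evolution preserves the spectrum of a density matrix, so a closed system can change its entropy only relative to a restricted set of observables. Eisenberg and Horwitz [1] proposed a restriction fixed by the dynamics. They keep the observables that are independent of the Liouville time operator, that is, those commuting with the free Hamiltonian $H_0$. A state is *effectively pure* if these observables cannot distinguish it from a wave function. From a first-order calculation for the screened Coulomb potential, they concluded that effective purity can be lost. They left open which evolutions have this property, and when a nonzero entropy goes on increasing.

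The mechanism also appears in quantum Lax–Phillips theory [2], and purity and entropy relative to a set of observables have since been widely studied [3–5]. General limits on entropy production come from the small incremental entangling theorem [6]. Its recent sharpening [7] bounds the rate by $(2\ln d+1)\|H\|$ for an interaction $H$ with a $d$-dimensional subsystem. Such bounds allow linear growth in time and diverge with $d$. In the example of [1] the energy shells have infinite dimension and the potential is unbounded. We know of no earlier answer to the two questions, and of no bound on the size of the effect.

In this paper we classify the mixing evolutions for arbitrary $H_0$ and semibounded $H$. For potential scattering we prove that mixing occurs at every nonzero time and coupling, that the entropy change has a finite ceiling, and that it vanishes over a complete collision. We then find the largest attainable entropy, with its exact leading constant at weak coupling and its order at strong coupling.

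The main borrowed tools are a lemma of Borchers [8], Kato's method of smooth perturbations [9], and the boundedness of the Hilbert transform with values in Schatten classes [10]. Obtaining an entropy inequality by differentiating an interpolation inequality goes back to Hirschman [11]. Schatten interpolation has also been applied to entanglement in [12].

## II. Representation in terms of energy shells

Let $\mathcal H=\int^\oplus\mathcal H_E\,d\nu(E)$ be the spectral decomposition of a separable Hilbert space with respect to $H_0$. For a state $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$, let $F(E):\ell^2\to\mathcal H_E$ be the operator with columns $\psi_j(E)$, and put

$$\rho_E=F(E)F(E)^*,\qquad \lambda_E={\rm Tr}\,\rho_E .$$

A bounded operator $O$ commuting with $H_0$ acts shell by shell, and ${\rm Tr}\,O\rho=\int{\rm Tr}\,O_E\rho_E\,d\nu$. Hence $\rho$ is effectively pure exactly when ${\rm rank}\,\rho_E\le1$ almost everywhere. This is the factorization criterion of [1].

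The effective entropy is

$$S(\rho)=\int\eta(\rho_E)\,d\nu(E),\qquad \eta(a)=-{\rm Tr}\,a\ln\frac{a}{{\rm Tr}\,a}.\tag{1}$$

Each shell entropy is weighted by its probability, as in [4]. The definition in [1] omits this weight. It therefore has the dimension of energy and counts an almost empty shell in full. Both definitions vanish exactly on the effectively pure states, so statements about the occurrence of mixing apply to both. Our quantitative statements concern (1).

We shall need the following fact: *for $F$ with at most $m$ columns, $S$ is uniformly continuous in those columns on bounded sets.* Indeed, $\eta(xx^*)$ is a continuous function of the $m\times m$ matrix $x^*x$. It is homogeneous of degree two in $x$ and is at most $\|x\|_2^2\ln m$, where $\|\cdot\|_p$ is the Schatten norm. Treating small and large values of $\|x-y\|_2/\|x\|_2$ separately gives, for every $\epsilon>0$,

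$$|\eta(xx^*)-\eta(yy^*)|\le\epsilon\|x\|_2^2+C_{\epsilon,m}\|x-y\|_2^2 .$$

Integration over $E$ proves the claim.

Below, $\rho^t=e^{-itH}\rho e^{itH}$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$.

## III. Effective states

Let $P$ be the spectral projection of $H_0$ for the set $\mathcal D=\{E:\dim\mathcal H_E\ge2\}$. Let $\mathcal T$ be the set of times at which $e^{-itH}$ keeps every effectively pure state effectively pure.

**Theorem 1.** *Let $H$ be self-adjoint and bounded below. Exactly one of the following holds.*

*(a) $H$ commutes with every spectral projection $Q\le P$ of $H_0$. In this case $S$ is conserved for every state.*

*(b) $\mathcal T$ is a closed set of measure zero, and $0$ is an isolated point of it.*

*Proof.* In case (a) the evolution acts unitarily within each shell in $\mathcal D$. The other shells contribute nothing to (1), so $S$ is conserved and $\mathcal T=\mathbb R$.

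In general $\mathcal T$ is closed under addition. It is also a closed set, since an $L^2$-convergent sequence of functions $F$ has an almost everywhere convergent subsequence. If $\mathcal T$ has positive measure, then $\mathcal T+\mathcal T$ contains an interval by Steinhaus' theorem. If $0$ is not isolated, the multiples of small elements of $\mathcal T$ are dense in a half-line. So if (b) fails, $\mathcal T$ contains an open interval $I$. We deduce (a).

Let $Q$ be any spectral projection of $H_0$, put $Q_t=e^{-itH}Qe^{itH}$, and take $t\in I$. Choose dense sequences $\phi_j$ in $Q\mathcal H$ and $\phi_k'$ in $(1-Q)\mathcal H$. A mixture of $\phi_j$ and $\phi'_k$ is effectively pure, because their energy supports are disjoint. Hence, for almost every $E$ and all $j,k$, the vectors

$$(e^{-itH}\phi_j)(E),\qquad (e^{-itH}\phi'_k)(E)$$

are linearly dependent. The two families together are total in $\mathcal H_E$ for almost every $E$. If both contain a nonzero vector, they lie on one line and $\dim\mathcal H_E=1$.

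Thus at almost every $E\in\mathcal D$ one family vanishes. Let $B\subset\mathcal D$ be the set where the second does. Then $1_B(H_0)(1-Q_t)=0$ and $1_{\mathcal D\setminus B}(H_0)Q_t=0$, so

$$PQ_t=Q_tP=1_B(H_0).\tag{2}$$

Borchers' lemma [8] states the following. Suppose $H$ is bounded below, $Q'$ and $R$ are projections with $Q'R=0$, and $e^{-isH}Q'e^{isH}$ commutes with $R$ for all small $|s|$. Then $e^{-isH}Q'e^{isH}R=0$ for all real $s$.

Fix $t_0\in I$ and take $Q'=Q_{t_0}$ and $R=P(1-Q_{t_0})$. By (2), $R\le P$ is a spectral projection of $H_0$ and commutes with $Q_t$ for $t\in I$. The lemma, applied first to $Q$ and then to $1-Q$, gives

$$Q_tP(1-Q_{t_0})=0,\qquad (1-Q_t)PQ_{t_0}=0\qquad(t\in\mathbb R).$$

Therefore $Q_tP=PQ_{t_0}$ is independent of $t$, and so equals $QP$. For $Q\le P$ this implies $Q_t\ge Q$ for all $t$. Conjugating $Q_{-t}\ge Q$ gives the reverse inequality, and (a) follows. ∎

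Semiboundedness cannot be dropped. On $L^2(\mathbb R;\mathbb C^2)$, with $H_0=E$ and $H=-i\partial_E$, the shells are translated and $S$ is conserved, although (a) fails.

## IV. Dynamical evolution

From now on $H_0=-\nabla^2$ on $L^2(\mathbb R^3)$ and $H=H_0+V$, with real $V\in L^1\cap L^2$. Bound states and zero-energy resonances are allowed. Here $d\nu=dE$ on $E>0$, $\mathcal H_E=L^2(S^2)$, and $\psi(E)(\omega)=2^{-1/2}E^{1/4}\hat\psi(\sqrt E\,\omega)$. The strength of the potential is measured by the finite dimensionless number

$$\kappa=\frac1{4\pi}\left(\iint\frac{|V(x)||V(y)|}{|x-y|^2}\,dx\,dy\right)^{1/2}.$$

To follow the spreading of a state within the shells, define

$$[F]_p=\left(\int\|F(E)\|_p^2\,dE\right)^{1/2}.$$

An operator $Y$ between spaces of Hilbert-space-valued $L^2$ functions of $E$ acts on $F$ column by column. Write $[Y]_p$ for its norm with respect to $[\cdot]_p$. We use three estimates.

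1. If $Y$ acts shell by shell, then $[Y]_p\le\|Y\|$.

2. If $Y=NYN$, where $N$ is a shellwise projection of rank at most $r$ in each shell, then $[Y]_4\le r^{1/4}\|Y\|$. Indeed, $[YF]_4\le[YF]_2\le\|Y\|[NF]_2\le r^{1/4}\|Y\|[F]_4$.

3. Pass from $E\in\mathbb R$ to the conjugate time $s$ by $u(s)=(2\pi)^{-1/2}\int e^{-isE}u(E)\,dE$. Let $\chi_t$ cut off to $0<s<t$, where $t\le\infty$. Then $[\chi_t]_p\le b$ for $p=4/3$ and $p=4$, with an absolute constant $b\ge1$.

The third estimate rests on the theorem that the Hilbert transform is bounded on $L^2$ functions with values in the Schatten $p$-class, for $1<p<\infty$ [10]. Let $b$ be the larger of its norms for $p=4/3$ and $p=4$. Multiplication by ${\rm sgn}(s-t)$ is this transform up to scalar phase factors in $E$. Finally, $\chi_t=\frac12[{\rm sgn}\,s-{\rm sgn}(s-t)]$ and $\chi_\infty=\frac12(1+{\rm sgn}\,s)$.

We now factor the evolution into operators of these kinds. Put $W=|V|^{1/2}$. For ${\rm Im}\,z\ge0$, let $G(z)=W(H_0-z)^{-1}W$ be the operator with kernel

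$$W(x)\frac{e^{i\sqrt z|x-y|}}{4\pi|x-y|}W(y),\qquad {\rm Im}\sqrt z\ge0 .$$

It is norm continuous, analytic for ${\rm Im}\,z>0$, and satisfies $\|G(z)\|_2\le\kappa$. Define $Z(E):L^2(S^2)\to L^2(\mathbb R^3)$ to be zero for $E\le0$, and otherwise

$$(Z(E)f)(x)=\frac{E^{1/4}}{2\sqrt2\,\pi}\,W(x)\int e^{i\sqrt E\,\omega\cdot x}f(\omega)\,d\omega .\tag{3}$$

In the time representation $Z\psi$ is the function $We^{-isH_0}\psi$. Comparing kernels gives $Z(E)Z(E)^*=2\,{\rm Im}\,G(E)$, so $\|Z\|^2\le2\kappa$.

Give ${\rm sgn}\,V$ a fixed value $\pm1$ where $V=0$. Let $\Pi$ be an orthogonal projection in $L^2(\mathbb R^3)$ that commutes with ${\rm sgn}\,V$ and satisfies

$$\sup_{E\in\mathbb R}\|G(E)\Pi\|\le\tfrac12 .\tag{4}$$

Put $J=\Pi\,{\rm sgn}\,V$ and let $H_J=H_0+WJW$ be the form sum. Appendix A proves, for $t>0$, the exact formula

$$U_J(t):=e^{itH_0}e^{-itH_J}=1-iZ^*\chi_t\,J(1+GJ)^{-1}\chi_tZ .\tag{5}$$

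Every factor on the right acts shell by shell except the two cutoffs. Estimates 1 and 3 give

$$[U_J(t)-1]_p\le4b^2\kappa,\qquad [U_J(t)^*-1]_p\le4b^2\kappa\qquad(p=4/3,\ 4).\tag{6}$$

**Theorem 2.** *The number $M=\sup_{t\in\mathbb R}[e^{-itH}]_4$ is finite. If $V$ is central, or if $\kappa\le\frac12$, then $M\le1+c\kappa$, where $c=4b^2+3$.*

*Proof.* If $\kappa\le\frac12$, take $\Pi=1$ and use (6).

Suppose $V$ is central and $\kappa>\frac12$. The part of $G(E)$ with angular momentum $\ell$ consists of $2\ell+1$ identical blocks, so its norm is at most $\kappa/\sqrt{2\ell+1}$. Thus (4) holds for the projection $\Pi$ on $\ell\ge L=\lceil2\kappa^2\rceil$, and $L\le6\kappa^2$. We have

$$e^{-itH}=(1-\Pi)e^{-itH}(1-\Pi)+\Pi e^{-itH_J},$$

and $1-\Pi$ has rank $L^2$ in each shell. Hence $M\le L^{1/2}+1+4b^2\kappa\le1+c\kappa$.

For general $V$, we have $\|G(E)\|\to0$ as $E\to-\infty$ by dominated convergence. The same holds as $E\to+\infty$ by the Klein–Zemach theorem, valid whenever $\kappa<\infty$ [13]. The $G(E)$ therefore form a norm-precompact family of compact operators.

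Choose an orthonormal basis of bounded functions $e_j$, each supported where ${\rm sgn}\,V$ is constant. If $1-\Pi$ projects on the first $r$ of them, precompactness gives (4) for large $r$. Since $We_j\in L^2$, the difference $H-H_J$ is bounded and has rank at most $r$.

By (5), both $U_J(t)$ and its adjoint converge strongly as $t\to\infty$. The limit $\Theta$ is therefore unitary, and $\Theta H_J\Theta^*=H_0$. It is given by (5) with $\chi_\infty$, so it obeys (6). Consequently $\Theta H\Theta^*=H_0+V'$, with ${\rm rank}\,V'\le r$.

Take a basis of the range of $V'$, and let $N(E)$ project on the span of its values at $E$. Then ${\rm rank}\,N(E)\le r$ and $V'=NV'N$, so

$$\Theta e^{-itH}\Theta^*=Ne^{-it(H_0+V')}N+(1-N)e^{-itH_0}.$$

It follows that $M\le(1+4b^2\kappa)^2(r^{1/4}+1)$. ∎

The Kato–Rosenblum theorem [15] gives existence and completeness of wave operators for trace-class perturbations. Applied to $V'$, together with the unitary wave operators of $H_J$, it shows that $\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist. Both have the absolutely continuous subspace of $H$ as their range.

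## V. Entropy

Define

$$\Delta(t)=\sup_{S(\rho)<\infty}|S(\rho^t)-S(\rho)|,\qquad \Sigma(t)=\sup_{S(\rho)=0}S(\rho^t),$$

and let $\Delta$ and $\Sigma$ be their suprema over $t$. Clearly $\Sigma\le\Delta$. Complex conjugation preserves $S$ and reverses time, so both functions are even.

**Theorem 3.** *For every real $V\in L^1\cap L^2$ we have $\Delta\le4\ln M<\infty$. In particular, if $V$ is central or $\kappa\le\frac12$,*

$$|S(\rho^t)-S(\rho)|\le4\ln(1+c\kappa)\tag{7}$$

*for all $t$ and all states of finite entropy. For any $V$ in the class, if $S(\rho)<\infty$ and $\rho$ is supported in the absolutely continuous subspace of $H$, then*

$$\lim_{t\to+\infty}S(\rho^t)=\lim_{t\to-\infty}S(\rho^t).\tag{8}$$

*Proof.* Let $1/p=1/2-\theta/4$ with $0<\theta<1$. Since $[e^{-itH}]_2=1$, complex interpolation for Schatten-valued $L^2$ spaces [14] gives $[e^{-itH}]_p\le M^\theta$. Since $[F]_p\le[F]_2=1$,

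$$[e^{-itH}F]_p^2\le[F]_p^2+M^{2\theta}-1 .\tag{9}$$

Let $R_\alpha(E)$ be the Rényi entropy of order $\alpha$ of $\rho_E/\lambda_E$. Then

$$\frac2\theta\bigl(1-[F]_p^2\bigr)=\int\lambda_E\,\frac2\theta\Bigl(1-e^{-\theta R_{p/2}(E)/2}\Bigr)dE .$$

The integrand lies between $0$ and $\eta(\rho_E)$, and tends to $\eta(\rho_E)$ as $\theta\to0$. By Fatou's lemma and this upper bound, the integral tends to $S(\rho)$, finite or not. Hence (9) gives $S(\rho)\le S(\rho^t)+4\ln M$. The backward evolution gives the same inequality with $\rho$ and $\rho^t$ exchanged.

For (8), first let $\rho$ have finite rank. Free evolution preserves $S$, and $e^{itH_0}e^{-itH}\psi_j\to\Omega_\pm^*\psi_j$. By the continuity shown in Sec. II, the two limits are $S(\Omega_\pm^*\rho\,\Omega_\pm)$. They agree, because $\Omega_+^*\Omega_-$ is unitary and commutes with $H_0$.

In general write $\rho=\rho_1+\rho_2$, where $\rho_1$ contains the first $m$ vectors $\psi_j$, and put $\epsilon={\rm Tr}\,\rho_2$. The standard bounds on the entropy of a mixture, applied in each shell, and the concavity of $h$ give

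$$S(\rho_1)+S(\rho_2)\le S(\rho)\le S(\rho_1)+S(\rho_2)+h(\epsilon).$$

Lower semicontinuity of the entropy and Fatou's lemma give $\liminf_m S(\rho_1)\ge S(\rho)$. Thus $S(\rho_2)\to0$. Applying the same mixture bounds at time $t$,

$$0\le S(\rho^t)-S(\rho_1^t)\le S(\rho_2)+\epsilon\Delta+h(\epsilon).$$

The right side tends to zero independently of $t$, which proves (8). ∎

We turn to lower bounds. Put $d_t=\frac12\|e^{-itH}-e^{-itH_0}\|$.

**Theorem 4.** *If $V\ne0$ and $t\ne0$, then $d_t>0$ and, for every $0<w<1$,*

$$\Sigma(t)\ge(1-w)\,d_t^2\ln\Bigl(1+\frac{w}{d_t^2}\Bigr),\qquad \Delta(t)\ge\frac{\ln2}{2}\,d_t .\tag{10}$$

*States of rank two suffice for both bounds. In particular, $\mathcal T=\{0\}$.*

If $d_t=0$, then $e^{intH}e^{-intH_0}=1$ for all integers $n$. This forces $\Omega_+=1$, and then $H=H_0$ by intertwining. The states that give (10) are constructed in Appendix B.

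To find the dependence on the coupling, define for $t>0$

$$K_t=Z^*\chi_tZ=\int_0^te^{isH_0}|V|e^{-isH_0}ds,\qquad \delta_t=\tfrac12\|K_t\| ,$$

where the integral is a quadratic form. Shifting the interval to $(-t/2,t/2)$ does not change the norm, and the shifted operators increase strongly to $Z^*Z$. Hence $\delta_t$ increases to

$$\delta=\tfrac12\sup_E\|Z(E)^*Z(E)\|\le\kappa .$$

For $V$ of one sign, the first Born approximation to the scattering matrix is $1\mp iZ(E)^*Z(E)$. So $\delta$ is the largest modulus of a Born phase shift.

**Theorem 5.** *Let $V=gv$, with a fixed nonzero real $v\in L^1\cap L^2$.*

*(a) If $v\ge0$, then as $g\to0$,*

$$\Sigma(t)=(1+o(1))\,\delta_t^2\ln\delta_t^{-2},\qquad \Sigma=(1+o(1))\,\delta^2\ln\delta^{-2}.\tag{11}$$

*The first relation is uniform in $t\ge t_0$, for any $t_0>0$. Moreover, $\Delta$ lies between two positive multiples of $|g|$.*

*(b) If $v$ is central and is $C^2$ near a point where $\nabla v\ne0$, then for large $|g|$,*

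$$\tfrac1{10}\ln|g|-C\le\Sigma\le\Delta\le4\ln|g|+C ,\tag{12}$$

*with $C$ depending only on $v$.*

*Proof.* The upper bound in (b) is (7), and the lower bound is proved in Appendix C.

For (a), take $\kappa\le\frac12$, $\Pi=1$ and $J={\rm sgn}\,g$, and write $U=U_J(t)$. Since $\|\chi_tZ\|^2=2\delta_t$ and $\|(1+GJ)^{-1}-1\|\le2\kappa$, formula (5) gives

$$\|U-1+iJK_t\|\le4\kappa\delta_t .\tag{13}$$

Thus $d_t=\delta_t(1+O(\kappa))$. Taking $w=1/\ln d_t^{-2}$ in (10) proves the lower bounds in (11). The assertion about $\Delta$ follows from (7) and (10).

For the upper bounds we use $0\le K_t\le2\delta_t$. With the scalar $\zeta=1-iJ\delta_t$, (13) and (6) give

$$\|U-\zeta\|\le\delta_t(1+4\kappa),\qquad [U-\zeta]_{4/3}\le c\kappa .$$

If $\rho$ is effectively pure, $F(E)$ has rank at most one, so $[F]_{4/3}=[F]_2=1$. Write $UF=\zeta F+D$. Then

$$[D]_2\le\delta_t(1+4\kappa),\qquad [D]_{4/3}\le c\kappa .$$

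Let $a_1\ge a_2\ge\dots$ be the squared singular values of $(UF)(E)$, with sum $\lambda$. Since $\zeta F(E)$ has rank at most one, $a_{j+1}$ is at most the $j$th squared singular value of $D(E)$. Therefore

$$\tau:=\sum_{j\ge2}a_j\le\|D(E)\|_2^2,\qquad \beta:=\Bigl(\sum_{j\ge2}a_j^{2/3}\Bigr)^{3/2}\le\|D(E)\|_{4/3}^2 .$$

The Shannon entropy of $(a_j/\tau)_{j\ge2}$ is at most its Rényi entropy of order $2/3$, which is $2\ln(\beta/\tau)$. Hence

$$\eta(\rho^t_E)\le\lambda h(\tau/\lambda)+2\tau\ln(\beta/\tau)\le\lambda h(\tau/\lambda)+\beta .$$

Integrating, and using the concavity of $h$, we obtain for small $\kappa$ and all $t>0$

$$\Sigma(t)\le h\bigl(\delta_t^2(1+4\kappa)^2\bigr)+c^2\kappa^2 .$$

Both $\kappa$ and $\delta_t$ are proportional to $|g|$. Also $\delta_t\le\delta$ for all $t$, and $\delta_t\ge\delta_{t_0}>0$ for $t\ge t_0$. This proves (11). ∎

As an example, take the potential of [1], $V=Ae^{-\mu r}/(\mu r)$. Its Fourier transform is $\tilde V(q)=4\pi A/[\mu(q^2+\mu^2)]$, and that of $|x|^{-2}$ is $2\pi^2/|q|$. Thus

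$$\kappa^2=\frac{A^2}{\mu^2}\int_0^\infty\frac{q\,dq}{(q^2+\mu^2)^2}=\frac{A^2}{2\mu^4}.$$

By (3), the kernel of $Z^*Z$ at $E=k^2$ is $k|\tilde V(k\omega-k\omega')|/8\pi^2$. It is positive, symmetric and rotation invariant, so its norm equals its integral over $\omega'$:

$$\|Z(k^2)^*Z(k^2)\|=\frac{|A|}{2\mu k}\ln\Bigl(1+\frac{4k^2}{\mu^2}\Bigr).$$

Consequently (11) holds with

$$\delta=\frac{|A|}{2\mu^2}\max_{y>0}\frac{\ln(1+y^2)}{y}\approx0.40\,\frac{|A|}{\mu^2}.$$

At every coupling, attractive or repulsive, the entropy change is at most $4\ln\bigl(1+c|A|/(\sqrt2\mu^2)\bigr)$. By Theorem 5 this bound has the correct order for both small and large $|A|/\mu^2$.

## VI. Concluding remarks

Theorem 1 supplies the classification left open in [1] for all semibounded Hamiltonians. Mixing is absent only when the evolution leaves each degenerate energy shell in place.

Theorem 3 limits what the mechanism can do in potential scattering. Each shell can hold unlimited entropy, but a given potential can add or remove only a bounded amount. By (8), the entropy of a scattering state is monotone on the whole time axis only if it is constant. The mechanism therefore gives no second law for such states.

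We have not evaluated the absolute constant $b$, and the coefficients in (12) are not claimed to be optimal. The constant in (11) is established for potentials of one sign. The classical version of the mechanism is not treated here.

## Appendix A

We derive (5). By the maximum principle for bounded analytic functions, (4) holds throughout the upper half-plane. Hence $(1+G(z)J)^{-1}$ is analytic there, with norm at most $2$.

Since $|V|$ is infinitesimally form bounded relative to $H_0$, the form domain of $H_J$ is the Sobolev space $H^1$. For $\psi\in H^1$ the functions

$$u(s)=We^{-isH_J}\psi,\qquad u_0(s)=We^{-isH_0}\psi$$

are bounded and continuous, and $u_0=Z\psi$ is square integrable. Their Laplace transforms $\int_0^\infty e^{izs}(\cdot)\,ds$ are $-iW(H_J-z)^{-1}\psi$ and $-iW(H_0-z)^{-1}\psi$. The resolvent identity gives

$$(1+G(z)J)\,W(H_J-z)^{-1}\psi=W(H_0-z)^{-1}\psi .$$

By the Paley–Wiener theorem, $\chi_\infty u=(1+GJ)^{-1}\chi_\infty u_0$. A bounded analytic multiplier preserves the functions supported in $s>t$. Therefore

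$$\chi_tu=\chi_t(1+GJ)^{-1}\chi_tZ\psi .$$

For $\phi\in H^1$, Duhamel's formula reads

$$\langle\phi,U_J(t)\psi\rangle=\langle\phi,\psi\rangle-i\int_0^t\langle We^{-isH_0}\phi,Ju(s)\rangle\,ds .$$

Substituting the expression for $\chi_tu$ gives (5) on a dense set, and hence everywhere.

## Appendix B

We prove (10). Fix $t>0$ and put $U=e^{itH_0}e^{-itH}$, so that $S(\rho^t)=S(U\rho U^*)$. For a Schwartz function $\phi$,

$$\|(U-1)e^{-isH_0}\phi\|\le\int_0^t\|V\|_{L^2}\,\|e^{-i(s+s')H_0}\phi\|_{L^\infty}\,ds'\longrightarrow0\qquad(|s|\to\infty).\tag{B1}$$

By density the left side tends to zero for every $\phi$.

Let $\sigma(x)={\rm sgn}\sin x$ and $\sigma_n=\sigma(nH_0)$. Fejér's lemma [16] states that $\int f(nE)a(E)\,dE\to\bar f\int a\,dE$ when $a$ is integrable and $f$ is bounded and periodic with mean $\bar f$.

Approximate $\sigma$ in mean square by a trigonometric polynomial $f$ without constant term. By (B1), $(U-1)f(nH_0)\phi\to0$. By Fejér's lemma, $\|(\sigma-f)(nH_0)\phi\|^2$ tends to $\overline{|\sigma-f|^2}\,\|\phi\|^2$, which can be made arbitrarily small. Thus

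$$(U-1)\sigma_n\phi\to0\qquad\text{for every }\phi .\tag{B2}$$

Since $U$ is unitary, its spectrum contains a point $e^{2i\vartheta}$ with $|\sin\vartheta|=d_t$. Given $\epsilon>0$, choose a unit vector $\phi$ with $\|(U-e^{2i\vartheta})\phi\|<\epsilon$.

Next choose $\phi'$ with $\phi'(E)\perp\phi(E)$ and $\|\phi'(E)\|=\|\phi(E)\|$. In a fixed basis of $L^2(S^2)$, the map $(x_1,x_2,x_3,x_4,\dots)\mapsto(-\bar x_2,\bar x_1,-\bar x_4,\bar x_3,\dots)$ provides one. Replacing $\phi'$ by $e^{-isH_0}\phi'$ with large $s$ keeps these properties and, by (B1), gives $\|(U-1)\phi'\|<\epsilon$.

For real $\gamma$ define

$$\psi_\gamma=\frac{(e^{2i\gamma}+\sigma_n)\phi}{\sqrt2},\qquad \psi'=\frac{(1-\sigma_n)\phi'}{\sqrt2},\qquad \rho_\gamma=(1-w)|\psi_\gamma\rangle\langle\psi_\gamma|+w|\psi'\rangle\langle\psi'| .$$

In shells with $\sigma(nE)=1$ the rank is at most one. In shells with $\sigma(nE)=-1$ the eigenvalues are

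$$2(1-w)\sin^2\gamma\,\|\phi(E)\|^2\qquad\text{and}\qquad 2w\|\phi(E)\|^2 .$$

In particular, $\rho_0$ is effectively pure for every $n$. By Fejér's lemma, ${\rm Tr}\,\rho_\gamma\to1$ and

$$S(\rho_\gamma)\to\Phi_w(\sin^2\gamma),\qquad \Phi_w(x)=\eta\bigl({\rm diag}((1-w)x,\,w)\bigr).$$

By (B2), for large $n$ we have $\|U\psi_\gamma-\psi_{\gamma+\vartheta}\|<\epsilon$ and $\|U\psi'-\psi'\|<\epsilon$.

Normalize $\rho_\gamma$, let $n\to\infty$ and then $\epsilon\to0$, and use the uniform continuity of Sec. II. This gives

$$\Sigma(t)\ge\Phi_w(d_t^2),\qquad \Delta(t)\ge\bigl|\Phi_w(\sin^2(\gamma+\vartheta))-\Phi_w(\sin^2\gamma)\bigr| .$$

The first bound in (10) follows from $\Phi_w(x)\ge(1-w)x\ln(1+w/x)$. For the second, take $w=\frac12$ and $\gamma=\pi/4-\vartheta/2$. The two arguments then differ by $\sin\vartheta$, and $\Phi_{1/2}'(x)=\frac12\ln(1+1/x)\ge\frac12\ln2$ on $(0,1]$.

## Appendix C

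We prove the lower bound in (12). A strong potential gives a small wave packet an almost uniform kick, and a kick spreads thin spherical shells over many energies. Below, $C$ denotes constants independent of $g$, $N$, $j$ and $\epsilon$.

Fix a nonzero $f\in C_c^\infty(0,1)$. Define unit vectors by

$$\hat\phi_j(k)=c_jf\bigl(N(|k|-2)-j\bigr),\qquad j=0,\dots,N-1 .$$

Then $|c_j|\le C\sqrt N$. Differentiating in $k$ gives, in the position variable $y$,

$$\||y|^2\phi_j\|_{L^2}\le CN^2,\qquad \||y|^4\phi_j\|_{L^\infty}\le CN^4 .$$

All $\phi_j$ are radial, so $\rho=N^{-1}\sum_j|\phi_j\rangle\langle\phi_j|$ is effectively pure.

Let $a$ be a unit vector, and let $F_a$ have columns $N^{-1/2}e^{-ia\cdot y}\phi_j$. The functions $\hat\phi_j(k+a)$ have disjoint supports in $1\le|k|\le4$. On each sphere in this range, $|k+a|^2=|k|^2+1+2|k|\cos\theta$, so each support occupies an interval of $\cos\theta$ of length at most $3/N$. The columns of $F_a(E)$ are therefore orthogonal, with squared norms at most $C/N$. Hence

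$$[F_a]_\infty^2\le C/N .\tag{C1}$$

Let $x_0$ be the point in the hypothesis, and set $x=x_0+\epsilon y$. This change of variables preserves $S$, because translations act shell by shell and dilations relabel the shells. At time $t=(|g|\epsilon|\nabla v(x_0)|)^{-1}$ we have, up to an additive constant,

$$tH=a\cdot y+Y,\qquad |a|=1,\qquad Y=-t\epsilon^{-2}\nabla_y^2+tg\,r(\epsilon y),$$

where $r(x)=v(x_0+x)-v(x_0)-x\cdot\nabla v(x_0)$. Taylor's theorem near $x=0$, and the triangle inequality elsewhere, give

$$|r(x)|\le C|x|^2+C|x|^4|v(x_0+x)| .$$

Since $\|v(x_0+\epsilon\,\cdot)\|_{L^2}=\epsilon^{-3/2}\|v\|_{L^2}$, Duhamel's formula yields

$$\|(e^{-itH}-e^{-ia\cdot y})\phi_j\|\le\sup_{0\le s\le1}\|Ye^{-isa\cdot y}\phi_j\|\le C\bigl(|g|^{-1}\epsilon^{-3}+\epsilon N^2+\epsilon^{3/2}N^4\bigr).$$

Take $N=\lfloor|g|^{1/10}\rfloor$ and $\epsilon=N^{-3}$. The right side is then at most $CN^{-1/2}$. Together with (C1) and $[\cdot]_\infty\le[\cdot]_2$, this gives

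$$\int\|\rho^t_E\|\,dE=[e^{-itH}F]_\infty^2\le C/N .$$

Finally, $\eta(\rho^t_E)\ge-\lambda\ln(\|\rho^t_E\|/\lambda)$, where $\lambda={\rm Tr}\,\rho_E^t$. By Jensen's inequality,

$$S(\rho^t)\ge-\ln\int\|\rho^t_E\|\,dE\ge\ln N-C\ge\tfrac1{10}\ln|g|-C .$$
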